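\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PoA}{\mathrm{PoA}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{\bfseries A Short Proof of the Density Bound for\\ Clustering Games on Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a clustering game, the nodes of a network choose colors and are rewarded for agreeing with some neighbors and disagreeing with others. Kleer and Sch\"afer proved that the Price of Anarchy of a symmetric clustering game is at most $1+(1+\bar\alpha)\rho(G)$, where $\rho(G)$ is the maximum subgraph density of the network and $\bar\alpha$ measures how unevenly rewards are shared. We prove this theorem in a few lines, without linear programming: at an equilibrium, heavy edges can only join players of high utility, so there cannot be many of them. The same count, with one further inequality, shows that the density of the coordination edges suffices. This answers a question of Kleer and Sch\"afer and determines the Price of Anarchy of equal-split clustering games on every network exactly.
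\end{abstract}

\section{Introduction}

Clustering games describe agents in a network who benefit from matching the choices of some neighbors and from avoiding the choices of others. Their equilibria can be poor. The \emph{Price of Anarchy (PoA)}, which compares the optimal welfare with the welfare of the worst pure Nash equilibrium, can be as large as the number of available choices \cite{AS14,FF15}.

Kleer and Sch\"afer \cite{KS20} showed that this cannot happen on sparse networks. Their main theorem, the \emph{density bound}, controls the Price of Anarchy by the largest edge-to-node ratio of a subgraph, however many choices there are. Their upper bounds for planar graphs and for symmetric games on sparse random graphs are consequences of it. The proof passes through an auxiliary linear program and its dual.
\begin{center}
\textit{The aim of this note is to read the density bound\\ directly off the equilibrium condition.}
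\end{center}

\subsection{Clustering Games}

The players are the nodes of a graph $G=(V,E)$, and each picks one of $c\ge 2$ colors. The edges are divided into \emph{coordination edges} $E_c$, which are \emph{satisfied} when their endpoints have equal colors, and \emph{anti-coordination edges} $E_a$, which are satisfied when their endpoints have different colors. A satisfied edge pays out its weight, and a \emph{distribution rule} says how the two endpoints share it. Each player also receives a private reward that depends only on her own color. Throughout, the games are \emph{symmetric}, meaning that all colors are open to all players.

\subsection{Our Contributions}

Table~\ref{tab:overview} summarizes the results. We write $G_c=(V,E_c)$; the remaining notation is defined in Section~\ref{sec:pre}.

\begin{table}[t]
\centering
\small
\begin{tabular}{|l|l|l|}
\hline
\textbf{Distribution rule} & \textbf{PoA (this note)} & \textbf{PoA in \cite{KS20}}\\
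\hline\hline
positive & $\le 1+(1+\bar\alpha)\rho(G)$ \ (Thm.~\ref{thm:density}) & the same bound\\
positive on $E_c$ & $\le \max\{2,\,1+(1+\bar\alpha_c)\rho(G_c)\}$ \ (Thm.~\ref{thm:refined}) & --\\
equal-split & $=\max\{2,\,1+2\rho(G_c)\}$ \ (Cor.~\ref{cor:exact}) & $\le 5+2\rho(G_c)$\\
\hline
\end{tabular}
\caption{Bounds for symmetric clustering games with individual preferences. The equality refers to the worst game on any given network with at least one edge.}
\label{tab:overview}
\end{table}

\medskip\noindent
\textbf{1. Short Proof of the Density Bound.}
We prove \cite[Theorem~1]{KS20} in full, including tightness. The upper bound rests on one observation: at an equilibrium, every edge of weight above $(1+\bar\alpha)t$ lies inside the set of players with utility above $t$. The definition of $\rho(G)$ limits the number of such edges, and integrating over $t$ gives the theorem.

The proof in \cite{KS20} charges each edge to its poorer endpoint, normalizes and sorts the utilities, sets up a linear program, constructs a dual solution by induction, and identifies its value with a subgraph density. None of these steps is needed here, and no external result replaces them.

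\medskip\noindent
\textbf{2. Sharp Refined Density Bound.}
For the equal-split rule, \cite[Theorem~4]{KS20} gives $\PoA\le 5+2\rho(G_c)$, and the authors ask whether this can be improved so as to yield the known value $2$ for anti-coordination games. It can: the exact value is $\max\{2,1+2\rho(G_c)\}$. Our upper bound also covers unequal splits. This part is not needed for the proof of the density bound.

\subsection{Related Work}

The model is that of \cite{KS20}. It combines the clustering games of Feldman and Friedler \cite{FF15} with distribution rules as in Anshelevich and Sekar \cite{AS14} and individual preferences as in Rahn and Sch\"afer \cite{RS15}. The work of Kleer and Sch\"afer also appeared at WINE 2019 and in a journal version \cite{KS23}. We were unable to consult the full text of the latter, so theorem numbers and comparisons refer to \cite{KS20}.

Counting over level sets is a standard device. The closest use we know is Charikar's proof \cite{Cha00} that a linear program computes the maximum subgraph density, and we take the idea from there. The inequality $\sum_{\{i,j\}\in E}\min\{x_i,x_j\}\le\rho(G)\sum_i x_i$ for $x\ge0$, which \cite{KS20} derives by duality, is one half of Charikar's result. Quoting it would shorten the proof in \cite{KS20} but leave the work to the rounding of a linear program. We instead take level sets of the equilibrium itself, so neither the program nor the sum of minima arises.

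The single-player deviations in \eqref{eq:nash} and the private-color instances used for tightness come from \cite{KS20}; we only merge their two lower-bound constructions into one. Adding two deviations to account for anti-coordination edges is familiar from cut games and is also done in \cite{KS20}. Carosi and Monaco \cite{CM18} obtained the value $2$ for pure anti-coordination games with individual preferences. What we add in Theorem~\ref{thm:refined} is a choice of the two deviations that also pays for a preference and a coordination edge.

\section{Preliminaries}\label{sec:pre}

A symmetric clustering game $\Gamma=(G,c,\alpha,w,q)$ consists of a finite simple graph $G=(V,E_c\cup E_a)$, a set of $c\ge2$ colors, edge weights $w_{ij}=w_{ji}\ge0$, preferences $q_i(k)\ge0$ for every player $i$ and color $k$, and a distribution rule $\alpha$. The rule assigns to each edge $\{i,j\}$ numbers $\alpha_{ij},\alpha_{ji}\ge0$, not both zero, and $i$ receives the fraction $\theta_{ij}=\alpha_{ij}/(\alpha_{ij}+\alpha_{ji})$ of its weight. Under a color profile $s=(s_i)_{i\in V}$, player $i$ has utility
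\[
u_i(s)=q_i(s_i)+\sum_{j\,:\,\{i,j\}\text{ satisfied in }s}\theta_{ij}w_{ij}.
\]
The \emph{social welfare} is $u(s)=\sum_i u_i(s)$. With $w(F)$ denoting the total weight of an edge set $F$, we have $u(s)\le\sum_i q_i(s_i)+w(E)$.

A profile is a \emph{Nash equilibrium} if no player gains by changing only her own color. We let $\PoA(\Gamma)$ be the largest ratio $u(s^*)/u(s)$ over Nash equilibria $s$ and arbitrary profiles $s^*$, reading $0/0$ as $1$. Upper bounds are vacuous for games without an equilibrium.

The rule $\alpha$ is \emph{positive} if all $\alpha_{ij}>0$. Its \emph{maximum disparity} $\bar\alpha$ is then the largest ratio $\alpha_{ji}/\alpha_{ij}$ over both orientations of all edges, so that $\theta_{ij}\ge1/(1+\bar\alpha)$. We write $\bar\alpha_c$ for the same maximum taken over $E_c$; a maximum disparity over no edges is $1$. The \emph{equal-split} rule is the case $\bar\alpha=1$. Finally, the \emph{maximum subgraph density} $\rho(G)$ is the least number such that every $S\subseteq V$ spans at most $\rho(G)|S|$ edges.

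\section{Bounds on the Price of Anarchy}

We begin with the density bound, then sharpen it, and finally apply it to random graphs.

\subsection{Topological Price of Anarchy Bound}

\begin{theorem}[Density bound \cite{KS20}]\label{thm:density}
Every symmetric clustering game $\Gamma=(G,c,\alpha,w,q)$ with positive $\alpha$ satisfies
\[
\PoA(\Gamma)\le 1+(1+\bar\alpha)\rho(G).
\]
The bound is tight: for every real $a\ge1$ and integer $l\ge1$, there are coordination games with $\bar\alpha=a$ and $\rho(G)\le l$ whose Price of Anarchy tends to $1+(1+a)l$.
\end{theorem}

\begin{proof}
Let $s$ be a Nash equilibrium and $s^*$ any profile. On her own, player $i$ can switch to $s_i^*$, or satisfy any one edge $\{i,j\}$ by copying or avoiding the color $s_j$. All rewards are non-negative, so
\begin{equation}\label{eq:nash}
u_i(s)\ge q_i(s_i^*)\qquad\text{and}\qquad u_i(s)\ge\theta_{ij}w_{ij}\ge\frac{w_{ij}}{1+\bar\alpha}.
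\end{equation}
Thus an edge $e$ with $w_e/(1+\bar\alpha)>t$ has both endpoints in $\{i: u_i(s)>t\}$. Any non-negative numbers $x_k$ satisfy $\sum_k x_k=\int_0^\infty\#\{k:x_k>t\}\,dt$, and hence
\begin{equation}\label{eq:count}
\frac{w(E)}{1+\bar\alpha}
=\int_0^\infty\!\#\Big\{e:\frac{w_e}{1+\bar\alpha}>t\Big\}\,dt
\le\int_0^\infty\!\rho(G)\,\#\{i:u_i(s)>t\}\,dt
=\rho(G)\,u(s).
\end{equation}
Therefore $u(s^*)\le\sum_i q_i(s_i^*)+w(E)\le u(s)+(1+\bar\alpha)\rho(G)\,u(s)$, which is the upper bound.

\medskip\noindent
\emph{Tightness.} Take any $G$, $\alpha$ and non-zero $w$ that vanishes on $E_a$, and let $b_i$ be the largest share $\theta_{ij}w_{ij}$ at $i$ (zero if $i$ is isolated). Use the color set $V\cup\{0\}$, put $q_i(i)=q_i(0)=b_i$, and let all other preferences be zero. The profile $s_i=i$ is a Nash equilibrium: player $i$ has utility $b_i$, color $0$ would give her $b_i$, and another color $j$ would give her at most her share of the edge $\{i,j\}$. The all-$0$ profile has welfare $\sum_i b_i+w(E)$, so
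\begin{equation}\label{eq:lower}
\PoA\ge1+\frac{w(E)}{\sum_i b_i}.
\end{equation}
Apply this to $K_{l,r}$ with coordination edges of weight $1+a$, each paying $a$ to its endpoint on the side of size $l$ and $1$ to the other. Then $\bar\alpha=a$, and $\rho(K_{l,r})\le l$ because every edge has an endpoint of degree $l$. The right side of \eqref{eq:lower} is $1+(1+a)lr/(al+r)$, which tends to $1+(1+a)l$ as $r\to\infty$.
\end{proof}

For example, planar graphs have $\rho(G)\le3$, which gives the bound $4+3\bar\alpha$ of \cite[Corollary~2]{KS20}.

The count \eqref{eq:count} uses only that each utility is at least the player's largest share. Applying it to the shares themselves lets us remove the anti-coordination edges from the bound.

\begin{theorem}[Sharp refined density bound]\label{thm:refined}
Every symmetric clustering game $\Gamma=(G,c,\alpha,w,q)$ whose distribution rule is positive on $E_c$ satisfies
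\[
\PoA(\Gamma)\le\max\{2,\;1+(1+\bar\alpha_c)\rho(G_c)\}.
\]
\end{theorem}

\begin{proof}
Let $s$ be a Nash equilibrium and $s^*$ any profile. Let $b_i$ be the largest share $\theta_{ij}w_{ij}$ of a coordination edge at $i$ (zero if there is none). Put $B=\sum_i b_i$ and $\lambda=(1+\bar\alpha_c)\rho(G_c)$. As in \eqref{eq:nash}, we have $u_i(s)\ge b_i\ge w_{ij}/(1+\bar\alpha_c)$ for all $\{i,j\}\in E_c$. Hence $0\le B\le u(s)$, and \eqref{eq:count}, applied in $G_c$ with $b_i$ in place of $u_i(s)$, gives
\[
w(E_c)\le\lambda B.
\]

For player $i$, choose two distinct colors that include $s_i^*$ and, if $b_i>0$, the color under $s$ of a coordination neighbor attaining $b_i$. Her deviations to these two colors together collect $q_i(s_i^*)$ and $b_i$. Each of her anti-coordination edges is also satisfied by at least one of them, since the other endpoint has only one color. Neither deviation yields more than $u_i(s)$, so
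\[
2u_i(s)\ge q_i(s_i^*)+b_i+\sum_{j\,:\,\{i,j\}\in E_a}\theta_{ij}w_{ij}.
\]
Summing over $i$ and using $\theta_{ij}+\theta_{ji}=1$, we get $\sum_i q_i(s_i^*)+w(E_a)\le2u(s)-B$. Consequently
\[
u(s^*)\le 2u(s)-B+\lambda B\le\max\{2,1+\lambda\}\,u(s).\qedhere
\]
\end{proof}

For the equal-split rule, this bound is attained on every network. The case $E_a=\emptyset$ is \cite[Corollary~3]{KS20}.

\begin{corollary}[Equal-split clustering games]\label{cor:exact}
Fix a graph $G=(V,E_c\cup E_a)$ with at least one edge. The largest Price of Anarchy of a symmetric equal-split clustering game on $G$, over all $c$, $w$ and $q$, is $\max\{2,1+2\rho(G_c)\}$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:refined} gives the upper bound. If $E_c\ne\emptyset$, then $1+2\rho(G_c)\ge2$. Choose a non-empty set $S$ that spans $\rho(G_c)|S|$ coordination edges. Give these edges weight $2$ and all others weight $0$. Then $w(E)=2\rho(G_c)|S|$ and $\sum_i b_i\le|S|$, so \eqref{eq:lower} yields $1+2\rho(G_c)$.

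If $E_c=\emptyset$, use two colors. Give one edge $\{i,j\}$ weight $2$, put $q_i(2)=q_j(1)=1$, and let all other weights and preferences be zero. Any profile with $(s_i,s_j)=(1,2)$ is a Nash equilibrium of welfare $2$, and exchanging these two colors gives welfare $4$.
\end{proof}

\subsection{Price of Anarchy for Random Clustering Games}

Let $G(n,p)$ be the random graph on $n$ nodes with independent edges of probability $p$. Theorem~\ref{thm:density} and a standard union bound give a constant Price of Anarchy in the sparse case.

\begin{corollary}[Sparse random clustering games]
Fix $d>0$ and an integer $k\ge\max\{2,\mathrm{e}d\}$. With probability $1-o(1)$, every symmetric clustering game on $G(n,d/n)$ with positive $\alpha$ has Price of Anarchy at most $1+(1+\bar\alpha)k$.
\end{corollary}

\begin{proof}
The probability that some $m$ nodes span at least $km$ edges is at most
\[
\binom nm\binom{\binom m2}{km}\Big(\frac dn\Big)^{km}
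\le\Big[\frac{\mathrm{e}n}{m}\Big(\frac{\mathrm{e}dm}{2kn}\Big)^{k}\Big]^m
\le\Big(\frac{\mathrm{e}m}{4n}\Big)^m .
\]
The last expression is at most $(\mathrm{e}/4)^m$ and tends to $0$ for fixed $m$, so its sum over $1\le m\le n$ tends to $0$. Thus $\rho\le k$ with probability $1-o(1)$, and Theorem~\ref{thm:density} applies.
\end{proof}

For equal-split coordination games, \cite[Corollary~5]{KS20} states more precisely that the Price of Anarchy converges in probability to a constant. By Corollary~\ref{cor:exact}, this is equivalent to the convergence in probability of $\rho(G(n,d/n))$, a theorem of Anantharam and Salez \cite{AS16} that we do not reprove.

\end{document}
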